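\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\E}{\mathbb{E}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\kE}{\mathcal{E}}
\newcommand{\kG}{\mathcal{G}}
\newcommand{\kK}{\mathcal{K}}
\newcommand{\kO}{\mathcal{O}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{theo}[lem]{Theorem}
\numberwithin{equation}{section}

\title[Extinction time on random geometric graphs]
{A short proof of super-exponential survival and metastability for the
contact process on random geometric graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Contact process; extinction time; metastability; random geometric graph}
\subjclass[2020]{82C22; 60K35; 05C80}

\begin{document}

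\begin{abstract}
We give a short, self-contained proof of a theorem of Can. For the contact
process with rate $\lambda$ on a random geometric graph with volume $n$ and
radius $R$, when $(\lambda\wedge1)R^d$ is large, the logarithm of the
extinction time has order $n\log(\lambda R^d)$, and the extinction time divided
by its mean is asymptotically exponential. The lower bound rests on one
path-counting lemma. The limit law follows from a covariance estimate valid on
any connected graph.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the contact process on the random geometric graph
$G_n=G(n,R,g)$ in dimension $d\ge2$. The vertices of $G_n$ are the points of a
Poisson process on $[0,n^{1/d}]^d$ with intensity $g=g_n$, and its edges are the
pairs of points at Euclidean distance at most $R$. The only hypothesis on the
intensity is that, for two constants $b$ and $B$,
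\begin{equation}\label{cdg}
0<b\le g\le B<\infty .
\end{equation}

In the contact process with rate $\lambda>0$ on a graph $G$, each infected
vertex recovers at rate $1$ and passes the infection to each of its neighbors
at rate $\lambda$; see \cite{L} for background. For finite $G$, we start with
every vertex infected and let $\tau_G$ be the first time at which none is. We
abbreviate $\tau_{G_n}$ to $\tau_n$.

Ganesan \cite{G} obtained bounds on $\tau_n$ in the plane, and M\'enard and Singh
\cite{MS} showed that the critical rate of the infinite graph is positive for
fixed $R$. Can \cite[Theorem 1.1]{C} then found the order of $\log\tau_n$ and the
limit law. For fixed $\lambda>\lambda_c(\mathbb Z)$, Schapira and Valesin proved
the exponential limit law on arbitrary connected graphs \cite{SV1}, extending
\cite{MMVY}, and the existence of an exponential rate on the giant component
when $R$ is fixed \cite{SV2}. Can's theorem, which we reprove here, also allows
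$\lambda$ to be small and to vary with $n$.

\begin{theo}\label{main}
Let $d\ge2$ and assume \eqref{cdg}. There are positive constants $c,C,K$,
depending only on $d,b,B$, such that for all positive sequences $R=R(n)$ and
$\lambda=\lambda(n)$ the following hold.
\begin{itemize}
\item[(i)] If $n\ge R^d\ge K/(\lambda\wedge1)$, then w.h.p.\
$\tau_n\ge\exp(cn\log(\lambda R^d))$, and
\[
\frac{\tau_n}{\E(\tau_n\mid G_n)}\
\mathop{\longrightarrow}^{(\mathcal L)}_{n\to\infty}\ \kE(1).
\]
\item[(ii)] W.h.p.\ $\tau_n\le\exp(Cn\log(2+\lambda R^d))$.
\end{itemize}
\end{theo}

As in the proof in \cite{C}, the mean in (i) is taken with the graph fixed. We
prove the convergence uniformly over a set of graphs of probability tending to
$1$. Part (ii) is stated in \cite{C} with $\log(\lambda R^d)$. The two forms are
equivalent when $\lambda R^d\ge2$. Some correction is necessary below that range,
since w.h.p.\ $\tau_n>1$ whatever $\lambda$ and $R$ are.

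Let us compare the two proofs. The one in \cite{C} combines random walk
estimates on cliques, domination by product measures, large deviations for
oriented percolation, a theorem on long paths in site percolation, results on
the diameter and the second component of $G_n$, and Mountford's coupling
criterion \cite{M}. We keep its plan of finding a chain of cliques, and its
upper bound (Lemma \ref{upper}), but use none of these tools. There are three
changes.

First, we run the process in very short time steps, of length
$(\lambda m)^{-1/2}$ for cliques of size of order $m$. A union bound then
produces the factor $\log(\lambda m)$, and the percolation that arises is
exactly independent.

Secondly, one counting lemma (Lemma \ref{curves}) gives both the giant component
and the survival of the infection. It is a finite-volume form of the Lipschitz
percolation argument of Dirr, Dondl, Grimmett, Holroyd and Scheutzow
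\cite{DDGHS}, in the stacked version of Holroyd and Martin \cite{HM}. Lipschitz
surfaces in space-time were used for other infection models by Gracar and
Stauffer \cite{GS}.

Thirdly, and most importantly, the limit law needs no coupling. It holds on any
connected graph whose mean extinction time is large compared with an
exponential of the diameter (Lemma \ref{meta}), and the trivial bound on the
diameter of $G_n$ suffices. The proof is modelled on the classical
$\kO(\sqrt J)$ bound for the total influence of an increasing function of $J$
bits \cite[Section 2.3]{OD}. We have not seen it applied to extinction times.

Section 2 contains two preliminary lemmas. The chain of cliques is constructed
in Section 3. Survival and metastability are treated in Section 4, and Theorem
\ref{main} is deduced in Section 5. Section 6 deals with $d=1$.

We write $[k]=\{1,\dots,k\}$, $|G|$ for the number of vertices of $G$, and
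$\kE(1)$ for the exponential law of mean one. W.h.p.\ stands for ``with
probability tending to $1$ as $n\to\infty$''. The constants $c_1,C_1,C_2,C_3$
depend only on $d,b,B$.

\section{Preliminaries}

\subsection{Contact process on finite graphs}
We use the graphical construction. Each vertex carries a Poisson process of
\emph{recovery marks} of rate $1$, and each ordered pair of neighbors a Poisson
process of \emph{arrows} of rate $\lambda$, all independent. We write
$(x,s)\to(y,t)$ if one can travel from $x$ at time $s$ to $y$ at time $t$, going
forward in time, changing vertex only along arrows and meeting no recovery mark.
The interval $[s,t]$ is \emph{crossed} if this happens for some $x$ and $y$. Thus
\[
f(t):=\pp(\tau_G>t)=\pp([0,t]\text{ is crossed}),
\]
and passing to a subgraph can only decrease $\tau_G$. If $[0,s+t]$ is crossed,
then so are $[0,s]$ and $[s,s+t]$, and these two events are independent. Hence,
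for $s,t>0$,
\begin{equation}\label{sub}
f(s+t)\le f(s)f(t)\qquad\text{and}\qquad
\E(\tau_G)\le t\sum_{k\ge0}f(t)^k=\frac{t}{1-f(t)}.
\end{equation}

An event is \emph{increasing} if it is preserved by adding arrows and deleting
recovery marks. Harris' inequality states that two increasing events have
nonnegative covariance \cite[Theorem 20.4]{LP}. Apart from standard moment and
tail estimates for Poisson processes, it is the only result we quote.

The next bound is essentially \cite[Lemma 5.1]{C}.

\begin{lem}\label{upper}
For any finite graph $G=(V,E)$ and any $r>0$,
\[
\log\E(\tau_G)\le|V|\log(2+2\lambda r)
+r^{-1/2}\min\big\{\sqrt{2|V||E|},\,2|E|\big\}.
\]
\end{lem}

\begin{proof}
Put $a_x=1+\lambda\deg x$. With probability $(1-e^{-a_x})/a_x\ge1/(2a_x)$, the
vertex $x$ has a recovery mark before time $1$ and before its first outgoing
arrow. These events are independent, and if all of them occur then $[0,1]$ is
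not crossed. So \eqref{sub} gives $\E(\tau_G)\le\prod_x2a_x$. Now
\[
2a_x\le(2+2\lambda r)(1+r^{-1}\deg x)
\le(2+2\lambda r)\exp\big(r^{-1/2}\sqrt{\deg x}\big).
\]
Finally, $\sum_x\sqrt{\deg x}$ is at most $\sum_x\deg x=2|E|$, and at most
$\sqrt{2|V||E|}$ by Cauchy--Schwarz.
\end{proof}

\subsection{Percolation on finite rectangles}
Let each site of $[\ell]\times[T]$ be open or closed. An \emph{open curve} is a
map $\varphi:[T]\to[\ell]$ such that every site $(\varphi(k),k)$ is open and
$|\varphi(k+1)-\varphi(k)|\le1$ for $k<T$. We identify it with this set of $T$
sites.

\begin{lem}\label{curves}
Suppose that the sites are closed independently, each with probability at most
$\eps\in(0,1/36]$, and let $\eta\in(0,1]$. With probability at least
$1-2T(18\eps^\eta)^\ell$, there are more than $(1-\eta)\ell$ disjoint open
curves. In particular, an open curve exists with probability at least
$1-2T(18\eps)^\ell$.
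\end{lem}

\begin{proof}
Consider paths in $[\ell+1]\times[T]$ that start in the column $\{1\}\times[T]$
and make \emph{forward} steps $(i,k)\mapsto(i+1,k)$ or \emph{backward} steps
$(i,k)\mapsto(i-1,k\pm1)$. The \emph{cost} of a path is the number of its forward
steps that start from an open site. Let $J=\lfloor(1-\eta)\ell\rfloor$.

Suppose that no path of cost at most $J$ reaches column $\ell+1$. For
$0\le j\le J$, let $\varphi_j(k)\in[\ell]$ be the largest $i$ such that $(i,k)$
can be reached at cost at most $j$. The site $(\varphi_j(k),k)$ is open, since
otherwise a further forward step would be free. Backward steps are free, so
$\varphi_j(k\pm1)\ge\varphi_j(k)-1$ (this is trivial if $\varphi_j(k)=1$). A
forward step costs at most $1$, so $\varphi_{j+1}>\varphi_j$. Hence
$\varphi_0,\dots,\varphi_J$ are disjoint open curves.

In the opposite case, erasing loops gives a self-avoiding path of cost at most
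$J$ that ends in column $\ell+1$. It has $a\ge\ell$ forward steps and $a-\ell$
backward steps, and at least $a-J$ of the $a$ distinct sites from which it steps
forward are closed. For given $a$ there are at most $T9^a$ candidate paths. This
case therefore has probability at most
\[
\sum_{a\ge\ell}T9^a\,2^a\eps^{a-J}\le2T(18\eps)^\ell\eps^{-J}
\le2T(18\eps^\eta)^\ell.\qedhere
\]
\end{proof}

\section{Existence of a key subgraph}

Let $\kK(\ell,m)$ be the graph made of disjoint blocks $Q_1,\dots,Q_\ell$ of $6m$
vertices each, in which two vertices are adjacent if they lie in the same block
or in consecutive blocks.

\begin{lem}\label{key}
For each $\eta\in(0,1/2]$ there is $K_0=K_0(\eta,d,b,B)$ such that, if
$n\ge R^d\ge K_0$, then w.h.p.\ $G_n$ has a connected component $H_n$ with the
following properties.
\begin{itemize}
\item[(a)] $H_n$ contains a copy of $\kK(\ell,m)$ with $m\ge c_1R^d$ and
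$\ell m\ge bn/384$.
\item[(b)] At most $3\eta Bn$ vertices of $G_n$ lie outside $H_n$.
\item[(c)] The diameter of $H_n$ is at most $C_1n/R^d$.
\end{itemize}
The constants $c_1$ and $C_1$ do not depend on $\eta$.
\end{lem}

\begin{proof}
Let $L=\lceil2\sqrt d\,n^{1/d}/R\rceil$ and cut the box into $N=L^d$ equal cubes.
Since $n\ge R^d$, their volume $v=n/N$ is at least $(3\sqrt d)^{-d}R^d$. Two
vertices in the same cube, or in cubes that touch, are adjacent. In particular,
a shortest path has at most two vertices in each cube. So every component has
diameter at most $2N$, which gives (c).

Call a cube open if it holds at least $bv/2$ vertices. Cubes are closed
independently, with probability at most $\eps=e^{-bv/8}$ by Chernoff's bound.
Choose $K_0$ so large that
\[
v\ge\max\{1,\,96/b,\,1/(\eta B)\}\qquad\text{and}\qquad36\,\eps^{\eta/2}\le1.
\]

List $[L]^{d-1}$ in snake order as $z_1,\dots,z_W$, so that consecutive terms
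are nearest neighbors, and note that $W=L^{d-1}\ge L$. Give the label
$(i,k)\in[L]\times[W]$ to the cube with coordinates $(i,z_k)$. Say that two cubes
are \emph{linked} if their labels are at sup-distance $1$. Linked cubes touch,
and each cube is linked to at most $8$ others.

Apply Lemma \ref{curves} to $[L]\times[W]$, once in each direction. We obtain
more than $(1-\eta)L$ disjoint open curves $\varphi:[W]\to[L]$ and one open curve
$\psi:[L]\to[W]$, except with probability at most
\[
4N\eps^{\eta L/2}\le4n\exp(-\eta b\,n^{1/d}/16)=o(1),
\]
where we used $vL\ge v^{1/d}L=n^{1/d}$. For each $\varphi$, the function
$k\mapsto\psi(\varphi(k))-k$ is nonnegative at $1$, nonpositive at $W$, and has
increments of size at most $2$. So it takes a value in $\{-1,0,1\}$, which means
that $\varphi$ meets $\psi$ or is linked to it. The union $S$ of all these curves
is thus a set of more than $(1-\eta)N$ open cubes, connected by links. Let $H_n$
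be the component containing the vertices in these cubes.

For (a), walk around a spanning tree of $S$, using each edge once in each
direction and omitting the final return. This gives a sequence of
$\ell=2(|S|-1)\ge N/2$ cubes in which consecutive cubes touch and no cube occurs
more than $8$ times. Put $m=\lfloor bv/96\rfloor\ge bv/192$. An open cube holds
at least $48m$ vertices, so we can assign $6m$ unused vertices to each visit.
These blocks form a copy of $\kK(\ell,m)$, and $\ell m\ge bn/384$.

For (b), the vertices outside $H_n$ lie in at most $\eta N$ cubes. The number of
vertices in a fixed set of at most $\eta N$ cubes is Poisson with mean at most
$\eta Bn$, so it exceeds $3\eta Bn$ with probability at most $e^{-\eta Bn}$.
There are at most $2^N\le2^{\eta Bn}$ such sets, and a union bound concludes.
\end{proof}

\section{Contact process on the key subgraph}

We first bound the extinction time on $\kK(\ell,m)$ from below.

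\begin{lem}\label{survive}
If $\lambda m\ge2^{72}$ and $\ell m\ge8$, then
\[
\pp\big(\tau_{\kK(\ell,m)}\ge(\lambda m)^{\ell m/16}\big)\ge1-4\cdot2^{-\ell m}.
\]
\end{lem}

\begin{proof}
Set $\delta=(\lambda m)^{-1/2}\le2^{-36}$, $I_k=[k\delta,(k+1)\delta)$ and
$T=\lceil\delta^{-\ell m/4}\rceil$. Split each block $Q_i$ into two halves of
size $3m$. Let $Q_{i,k}$ be the first half when $k$ is even and the second when
$k$ is odd, with $Q_{0,k}=Q_{\ell+1,k}=\varnothing$. Declare
$(i,k)\in[\ell]\times[T]$ open if both of the following hold.
\begin{itemize}
\item[(1)] Fewer than $m$ vertices of $Q_{i,k}$ have a recovery mark in
$I_{k-1}\cup I_k$.
\item[(2)] For all sets $A\subset Q_{i-1,k-1}\cup Q_{i,k-1}\cup Q_{i+1,k-1}$ and
$A'\subset Q_{i,k}$ of size $m$, there is an arrow from $A$ to $A'$ during
$I_{k-1}$.
\end{itemize}
The state of $(i,k)$ depends only on recovery marks in, and arrows into,
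$Q_{i,k}\times(I_{k-1}\cup I_k)$. Because the halves alternate, these space-time
regions are disjoint, so the sites are independent. In (2), the sets $A$ and $A'$
are disjoint and joined by $m^2$ edges. Since
$e^{-\lambda\delta m}=e^{-1/\delta}\le\delta$, a site is closed with probability
at most
\[
2^{3m}(2\delta)^m+2^{12m}e^{-\lambda\delta m^2}\le(2^{13}\delta)^m=:\eps.
\]
We have $18\eps\le(2^{18}\delta)^m\le\delta^{m/2}$. By Lemma \ref{curves}, an
open curve $\varphi$ exists except with probability at most
$2T\delta^{\ell m/2}\le4\delta^{\ell m/4}\le4\cdot2^{-\ell m}$.

We claim that, for each $k\in[T]$, at least $m$ vertices of $Q_{\varphi(k),k}$
are infected throughout $I_k$. For $k=1$ this follows from (1). Suppose that a
set $A\subset Q_{\varphi(k-1),k-1}$ of size $m$ is infected throughout $I_{k-1}$.
Among the $3m$ vertices of $Q_{\varphi(k),k}$, fewer than $m$ receive no arrow
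from $A$ during $I_{k-1}$, by (2), and fewer than $m$ have a recovery mark in
$I_{k-1}\cup I_k$, by (1). All the others are infected throughout $I_k$, which
proves the claim. The extinction time is therefore at least
$T\delta\ge\delta^{-\ell m/8}=(\lambda m)^{\ell m/16}$.
\end{proof}

The following metastability criterion takes such a lower bound as its only
dynamical input.

\begin{lem}\label{meta}
Let $H_n$ be finite connected graphs with diameters $D_n\ge1$, and let
$\lambda=\lambda(n)>0$. If
\begin{equation}\label{crit}
|H_n|^4\,D_n\Big(\frac{12}{\lambda\wedge1}\Big)^{D_n}=o\big(\E(\tau_{H_n})\big),
\end{equation}
then $\tau_{H_n}/\E(\tau_{H_n})$ converges in law to $\kE(1)$.
\end{lem}

\begin{proof}
We drop the index $n$ and write $\tau=\tau_H$ and $f(t)=\pp(\tau>t)$. In one unit
of time, an infection path can stay in place, or move to a prescribed neighbor,
with probability at least $e^{-2}(1-e^{-\lambda})\ge(\lambda\wedge1)/12$. Hence,
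for all vertices $x$ and $y$,
\[
\pp\big((x,0)\to(y,D)\big)\ge p:=\big((\lambda\wedge1)/12\big)^D.
\]
By \eqref{crit}, we can choose positive integers $J$ such that
\[
\gamma:=|H|^2/\sqrt{Jp}\to0\qquad\text{and}\qquad u:=JD=o(\E(\tau)).
\]
The main point is an approximate converse of \eqref{sub}: for all $s,t\ge0$,
\begin{equation}\label{super}
f(s+t+u)\ge f(s+u)f(t+u)-\gamma.
\end{equation}

Let $F_1$, $F_2$ and $F$ be the events that $[0,s+u]$, $[s,s+u+t]$ and
$[0,s+u+t]$, respectively, are crossed. Harris' inequality gives
$\pp(F_1\cap F_2)\ge f(s+u)f(t+u)$, so it suffices to show that
$\pp(F_1\cap F_2\cap F^c)\le\gamma$. Cut the overlap $[s,s+u]$ into $J$ slots at
the times $t_j=s+jD$. For fixed vertices $x,y$ and for $j\in[J]$, define
\begin{align*}
X_j&=\{(x,t_{j-1})\to(y,t_j)\},\\
Y_j=Y_j^{x,y}&=\{H\times\{0\}\to(x,t_{j-1})\}\cap\{(y,t_j)\to H\times\{s+u+t\}\}.
\end{align*}
The events $X_j$ are independent and have the same probability $q\ge p$, and
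$X_j\cap Y_j\subset F$.

Let $\kG_j$ be the $\sigma$-field generated by the marks and arrows outside the
slot $[t_{j-1},t_j]$. Then $Y_j\in\kG_j$, and $X_j$ is independent of $\kG_j$. The
conditional covariance $\pp(F\cap X_j\mid\kG_j)-q\,\pp(F\mid\kG_j)$ is
nonnegative, by Harris' inequality inside the slot. On $Y_j$ it equals
$q\,\pp(F^c\mid\kG_j)$. Taking expectations gives
$\Cov(\one_F,\one_{X_j})\ge q\,\pp(Y_j\cap F^c)$. We sum over $j$ and apply
Cauchy--Schwarz:
\[
\sum_{j=1}^J\pp(Y_j\cap F^c)\le\frac1q\Cov\Big(\one_F,\sum_{j=1}^J\one_{X_j}\Big)
\le\frac{\sqrt{Jq}}q\le\sqrt{J/p}.
\]
For every $j$ we have $F_1\cap F_2\subset\bigcup_{x,y}Y_j^{x,y}$. Summing over $x$
and $y$ therefore gives $J\,\pp(F_1\cap F_2\cap F^c)\le|H|^2\sqrt{J/p}=J\gamma$,
and \eqref{super} follows.

It remains to deduce the limit law. As $f$ is continuous, there is $\beta$ with
$f(\beta)=1/e$. By \eqref{sub}, $\E(\tau)\le2\beta$, so $u=o(\beta)$. Iterating
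\eqref{super} gives $f(jt+u)\ge f(t+u)^j-j\gamma$ for integers $j\ge1$ and all
$t\ge0$. Fix integers $j,k\ge1$. Together with \eqref{sub}, this yields, for $n$
large,
\begin{align*}
f\big(j(\beta/k-u)+u\big)&\ge f(\beta/k)^j-j\gamma\ge e^{-j/k}-j\gamma,\\
f\big(j(\beta/k+u)\big)&\le f(\beta/k+u)^j\le(e^{-1}+k\gamma)^{j/k}.
\end{align*}
Both arguments on the left are $(j/k+o(1))\beta$, and $f$ is monotone. Hence
$f(z\beta)\to e^{-z}$ for every $z>0$. Since $f(z\beta)\le e^{-\lfloor z\rfloor}$,
dominated convergence gives $\E(\tau)/\beta=\int_0^\infty f(z\beta)\,dz\to1$, and
the lemma is proved.
\end{proof}

\section{Proof of Theorem \ref{main}}

Both parts use a bound on the size of $G_n=(V_n,E_n)$. Let $\mu(x)\le2^dBR^d$ be
the expected number of vertices within distance $R$ of $x$. By Mecke's formula
\cite[Chapter 4]{LP},
\[
\E|E_n|=\frac12\int\mu g=\kO(nR^d),\qquad
\Var|E_n|=\E|E_n|+\int\mu^2g=\kO\big(n(R^d+R^{2d})\big).
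\]
Also $|V_n|$ is Poisson with mean at most $Bn$. By Chebyshev's inequality, with
probability $1-\kO(1/n)$, uniformly in $R>0$,
\begin{equation}\label{size}
|V_n|\le2Bn\qquad\text{and}\qquad|E_n|\le C_2\,n\max\{R^d,R^{d/2}\}.
\end{equation}

\subsection{Proof of (i)}
Put $\Phi=n\log(\lambda R^d)$ and $c=b/12288$. Below we choose $\eta$ in terms of
$d,b,B$, and we take $K\ge\max\{3,K_0(\eta,d,b,B)\}$ large. Since
$\lambda R^d\ge K$, we have $\Phi\ge n$. Fix any deterministic sequence of graphs
$G_n$ satisfying \eqref{size} and (a)--(c) of Lemma \ref{key}. These properties
hold w.h.p., so it is enough to prove (i) along every such sequence.

For $K$ large, (a) gives
$\lambda m\ge c_1\lambda R^d\ge(\lambda R^d)^{1/2}\ge2^{72}$, and hence
$(\lambda m)^{\ell m/16}\ge e^{c\Phi}$. By Lemma \ref{survive},
$\tau_n\ge\tau_{H_n}\ge e^{c\Phi}$ w.h.p., which is the required lower bound. In
particular, for $n$ large,
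\begin{equation}\label{mean}
\E(\tau_{H_n})\ge e^{c\Phi}/2.
\end{equation}

By (c), \eqref{size} and $1/(\lambda\wedge1)\le R^d$, the logarithm of the left
side of \eqref{crit} is at most
\[
\kO(\log n)+C_1n\,\frac{\log(12R^d)}{R^d}\le\kO(\log n)+\frac{c\Phi}2,
\]
provided $K$ is large. In view of \eqref{mean}, Lemma \ref{meta} shows that
$\tau_{H_n}/\E(\tau_{H_n})$ converges in law to $\kE(1)$.

Finally, let $U_n$ be the union of the other components. Lemma \ref{upper} with
$r=R^d$, together with (b) and \eqref{size}, gives
\[
\log\E(\tau_{U_n})\le3\eta Bn\log(2+2\lambda R^d)+n\sqrt{6\eta BC_2}
\le C_3\sqrt\eta\,\Phi.
\]
Neither $c$ nor $C_3$ depends on $\eta$, so we may choose $\eta\le1/2$ with
$C_3\sqrt\eta\le c/2$. Then $\E(\tau_{U_n})=o(\E(\tau_{H_n}))$ by \eqref{mean}.
Since $0\le\tau_n-\tau_{H_n}\le\tau_{U_n}$, the limit law passes from
$\tau_{H_n}/\E(\tau_{H_n})$ to $\tau_n/\E(\tau_n)$. \qed

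\subsection{Proof of (ii)}
Assume \eqref{size} and apply Lemma \ref{upper} with $r=R^d$, using the first
term of the minimum if $R\ge1$ and the second if $R<1$. In both cases,
\[
\log\E(\tau_n\mid G_n)\le2Bn\log(2+2\lambda R^d)+\kO(n),
\]
with an implied constant depending only on $d,b,B$. By Markov's inequality,
w.h.p.\ $\tau_n\le e^n\,\E(\tau_n\mid G_n)$, and (ii) follows. \qed

\section{An extension}

The same proof covers the connected regime in dimension one, which is
considered in \cite[Proposition 6.1(ii)]{C}.

\begin{prop}
Theorem \ref{main} holds for $d=1$ if in (i) we also assume that $R\ge K\log n$.
\end{prop}

\begin{proof}
The hypothesis $d\ge2$ was used only to construct the set $S$ in Lemma
\ref{key}. If $d=1$ and $R\ge K\log n$ with $K$ large, then all the cubes are open
with probability at least $1-ne^{-bR/24}=1-o(1)$. We take $S$ to be the set of
all cubes, with consecutive cubes linked.
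\end{proof}

\begin{thebibliography}{99}

\bibitem{C} V. H. Can, Super-exponential extinction time of the contact process
on random geometric graphs, \emph{Combin. Probab. Comput.} 27 (2018), 162--185.
arXiv:1506.02373.

\bibitem{DDGHS} N. Dirr, P. W. Dondl, G. R. Grimmett, A. E. Holroyd and
M. Scheutzow, Lipschitz percolation, \emph{Electron. Commun. Probab.} 15 (2010),
14--21.

\bibitem{G} G. Ganesan, Infection spread in random geometric graphs,
\emph{Adv. in Appl. Probab.} 47 (2015), 164--181.

\bibitem{GS} P. Gracar and A. Stauffer, Random walks in random conductances:
decoupling and spread of infection, arXiv:1701.08021.

\bibitem{HM} A. E. Holroyd and J. B. Martin, Stochastic domination and comb
percolation, \emph{Electron. J. Probab.} 19 (2014). arXiv:1201.6373.

\bibitem{LP} G. Last and M. Penrose, \emph{Lectures on the Poisson Process},
Cambridge University Press, 2017.

\bibitem{L} T. M. Liggett, \emph{Stochastic Interacting Systems: Contact, Voter
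and Exclusion Processes}, Springer, 1999.

\bibitem{MS} L. M\'enard and A. Singh, Percolation by cumulative merging and
phase transition for the contact process on random graphs, \emph{Ann. Sci.
\'Ec. Norm. Sup\'er.} 49 (2016), 1189--1238.

\bibitem{M} T. Mountford, A metastable result for the finite multidimensional
contact process, \emph{Canad. Math. Bull.} 36 (1993), 216--226.

\bibitem{MMVY} T. Mountford, J.-C. Mourrat, D. Valesin and Q. Yao, Exponential
extinction time of the contact process on finite graphs, \emph{Stochastic
Process. Appl.} 126 (2016), 1974--2013.

\bibitem{OD} R. O'Donnell, \emph{Analysis of Boolean Functions}, Cambridge
University Press, 2014.

\bibitem{SV1} B. Schapira and D. Valesin, Extinction time for the contact process
on general graphs, \emph{Probab. Theory Related Fields} 169 (2017), 871--899.

\bibitem{SV2} B. Schapira and D. Valesin, Exponential rate for the contact
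process extinction time, \emph{Ann. Fac. Sci. Toulouse Math.} 30 (2021),
503--526.

\end{thebibliography}

\end{document}
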